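\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{Point Defects and the Vanishing of the Inherent Structure Entropy at a Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stillinger argued that stable point defects keep the entropy of the inherent structures (IS's) of a short-range system positive at every positive temperature. Gujrati and Semerianov disputed the derivation, but the conclusion is still generally accepted. We prove that it is false for smooth potentials in general. In each dimension $d\geq2$ we construct a finite-range potential with a unique ground state, stable point defects, and the same gapped vibrational spectrum at all minima. Its IS entropy per site is zero below a positive temperature and positive above it. For discrete landscapes with strictly downhill local moves we find the exact criterion: the IS entropy vanishes at some positive temperature if and only if the ground state is unique and has no stable finite defect.
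\end{abstract}

The excess entropy of a supercooled liquid falls so fast on cooling that it seems to run out at a positive temperature. The potential energy landscape of Goldstein \cite{Goldstein} gives this observation a precise form. Stillinger and Weber (SW) \cite{SW} assign each configuration to the minimum reached from it by steepest descent, its inherent structure (IS). The configurations assigned to one IS form its basin. One can then ask whether the entropy associated with the choice of a basin vanishes at a temperature $T_{\text{SW}}>0$.

Stillinger \cite{Stillinger} argued that it cannot, because the lowest amorphous structure can always be decorated with localized defects. Gujrati and Semerianov \cite{GS} objected to two steps in his analysis and proposed that basin free energies, rather than IS's, are the relevant quantities. They did not exhibit a short-range system with such defects in which his conclusion fails. The defect argument has since been tested numerically \cite{Sastry}. The present view is that it is right about IS's, although it does not exclude a transition among free energy minima \cite{BM,Ozawa,BOS}. The recent simulations of Jung et al.\ \cite{Jung}, who equilibrate small samples down to $T=0$, support this view. The closest rigorous work known to us is that of Newman and Stein \cite{NS} on the abundance of metastable states in disordered Ising models. We know of neither a general proof of Stillinger's conclusion nor a counterexample.

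Here we give a counterexample with true steepest descent. We also settle the question for discretized landscapes, the setting adopted in \cite{GS}, when descent proceeds by strictly downhill local moves.

\textbf{The Defect Argument.} Consider $N=L^{d}$ sites with potential energy $E$, in equilibrium at $T=1/\beta$. Let $E_{j}$ be the energy of the $j$-th IS and $w_{j}$ the Boltzmann probability of its basin. The IS entropy is
\begin{equation}
S_{\text{IS}}(T)\equiv-\sum_{j}w_{j}\ln w_{j},
\end{equation}
which is exactly the total configurational entropy minus the mean entropy within a basin. One can instead count the minima up to the mean IS energy $\overline{E}=\sum_{j}w_{j}E_{j}$, which gives $\widetilde{S}_{\text{IS}}(T)\equiv\ln\#\{j:E_{j}\leq\overline{E}\}$. We let $T_{\text{SW}}$ be the largest temperature such that $S_{\text{IS}}(T)/N\rightarrow0$ for all $0<T<T_{\text{SW}}$.

Let $N_{\text{IS}}(\mathcal{E})$ be the number of IS's of energy $\mathcal{E}$. Let $e^{-\beta f(\mathcal{E},T)}$ be the mean of their basin partition functions, with energies measured from $\mathcal{E}$. Then
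\begin{equation}
Z=\sum_{\mathcal{E}}N_{\text{IS}}(\mathcal{E})\,e^{-\beta[\mathcal{E}+f(\mathcal{E},T)]}.\label{Z}
\end{equation}
The defect argument has two inputs.

D1. The lowest IS admits independent, stable point defects of finite energy. A fraction $\varrho$ of defects contributes at least $N\varrho\ln(1/\varrho)$ to $\ln N_{\text{IS}}$, which therefore has infinite slope at the bottom of the landscape.

D2. The basin free energy $f$ has finite slope there, as it does in the harmonic approximation.

Together they imply that the bottom of the landscape never dominates (\ref{Z}). It is pointed out in \cite{GS} that the stationarity condition for the largest term need not hold at an endpoint. However, it is then replaced by an inequality, which an infinite slope also violates. The real question is whether D1 and a short range of interaction force $T_{\text{SW}}=0$.

\textbf{Present Analysis.} Our first result is that they do not.

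\medskip\noindent\textbf{Theorem 1.} \emph{For each $d\geq2$ there is a $C^{\infty}$, finite-range, translation-invariant interaction, with two real coordinates per site, for which the following hold in a cube with the boundary conditions given below.}

\emph{(a) The ground state is unique. Each site can carry a defect of energy $4$, and every set of such defects is an IS with additive energy. All IS's have the same Hessian. Its eigenvalues, and the barriers for leaving an IS, are bounded below by a positive constant independent of $L$.}

\emph{(b) Steepest descent converges to an IS from almost every configuration. There is a $T_{\ast}\in(0,\infty)$, given by (\ref{Tstar}), such that}
\begin{equation}
\lim_{L\rightarrow\infty}\frac{S_{\text{IS}}(T)}{N}=0\quad(T<T_{\ast}),\qquad\liminf_{L\rightarrow\infty}\frac{S_{\text{IS}}(T)}{N}>0\quad(T>T_{\ast}).
\end{equation}
\emph{The same holds for $\widetilde{S}_{\text{IS}}$. Thus $T_{\text{SW}}=T_{\ast}$.}

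\emph{(c) A second such interaction has exactly the same IS's, coincides with the first in a neighborhood of each of them, and has $T_{\text{SW}}=0$.}
\medskip

For the discrete case, let each site of a periodic cube carry a variable $\sigma_{x}$ from a finite set $A$. Write $B_{r}(x)$ for the cube of radius $r$ about $x$, and use the maximum norm for distances. Let $E=\sum_{x}\phi_{x}$, where $\phi_{x}$ is a fixed function of the pattern in $B_{R}(x)$, $R\geq1$, with values in $[0,J]\cup\{\infty\}$. Infinite values describe hard cores. We require that one symbol, called empty, be harmless: emptying a site never makes a finite $\phi_{x}$ infinite, and the empty pattern has finite energy. This covers all finite interactions, and lattice gases of bounded molecules at finite chemical potential. Only configurations with all $\phi_{x}$ finite are allowed.

A \emph{move} centered at $x$ replaces the pattern in $B_{R}(x)$ according to a fixed list. A \emph{descent} performs moves that strictly lower $E$, chosen by any rule, until none is left. Its end point is the IS. A \emph{ground state} is an allowed configuration on $\mathbb{Z}^{d}$ whose energy no finite change can lower; one exists by compactness. A \emph{stable finite defect} is an allowed configuration that differs from a ground state on a finite nonempty set and admits no downhill move.

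\medskip\noindent\textbf{Theorem 2.} \emph{(a) If there are two distinct ground states, or a stable finite defect, then there are $c_{0},\Delta>0$ such that $S_{\text{IS}}(T)\geq c_{0}Ne^{-\Delta/T}$ for all $T>0$, all large $L$, and every descent rule.}

\emph{(b) Otherwise, at all sufficiently low $T$, the basin of the ground state has probability tending to $1$ as $L\rightarrow\infty$, for every descent rule. Hence $T_{\text{SW}}>0$.}
\medskip

A nonuniform ground state differs from one of its translates. So a discrete model with an amorphous ground state always has $T_{\text{SW}}=0$, and neither D1 nor D2 need be assumed. We prove Theorem 1 in steps 1--5 and Theorem 2 in steps 6 and 7.

1.\qquad\textbf{Constructing the potential.} Let $\Theta(s)$ be the smooth increasing step that equals $0$ for $s\leq0$, $1$ for $s\geq1$, and $e^{-1/s}/(e^{-1/s}+e^{-1/(1-s)})$ in between. Each site of $\Lambda=\{1,\ldots,L\}^{d}$ carries real coordinates $h_{x},u_{x}$. Outside $\Lambda$ we fix $h=0$ and $u=4$. With $e_{1},\ldots,e_{d}$ the unit vectors, set
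\begin{gather}
E=\sum_{x\in\Lambda}\Big[K(h_{x-e_{1}},h_{x})+v(u_{x})+\Phi(|u_{x}|-2,g_{x})+\Phi(|u_{x}|-4,g_{x}^{\prime})\Big],\label{E}\\
g_{x}=1-\prod_{i=1}^{d}\big[1-\Theta(2|u_{x+e_{i}}|-1)\big],\qquad g_{x}^{\prime}=\Theta(2\cos h_{x}).
\end{gather}
The $h$'s form chains along $e_{1}$, clamped at one end and free at the other. The function $v$ has a single well at $0$. The function $\Phi(\cdot,g)$ cuts a small well into its slope when $g=1$, and none when $g=0$. Thus the \emph{outer} well at $|u_{x}|=4$ disappears while a kink of $h$ passes $x$. The \emph{inner} well at $|u_{x}|=2$ exists only while some forward neighbor $x+e_{i}$ is displaced. We now define $K$, $v$ and $\Phi$.

The bond energy is the least action of a pendulum,
\begin{equation}
K(h,h^{\prime})=\min_{q(0)=h,\;q(1)=h^{\prime}}\int_{0}^{1}\Big[\tfrac{1}{2}q^{\prime}(s)^{2}+1-\cos q(s)\Big]ds.\label{K}
\end{equation}
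This standard generating function gives a sine-Gordon chain whose kinks are not pinned by the lattice; chains with that property are known from Speight and Ward \cite{Speight}. Since $|\cos q|\leq1<\pi^{2}$, the functional is uniformly convex at fixed end points. Its minimizer is therefore unique, and $K$ is real analytic by the implicit function theorem. The minimizer obeys $q^{\prime\prime}=\sin q$, and $\partial_{h}K=-q^{\prime}(0)$, $\partial_{h^{\prime}}K=q^{\prime}(1)$. Also
\begin{equation}
0\leq K(h,h^{\prime})-\tfrac{1}{2}(h-h^{\prime})^{2}\leq2,\qquad K(h+2\pi,h^{\prime}+2\pi)=K(h,h^{\prime}).\label{Kb}
\end{equation}
The quadratic part of $K$ at the origin is $[(h^{2}+h^{\prime2})\cosh1-2hh^{\prime}]/(2\sinh1)$. The smaller eigenvalue of its Hessian is $\tanh\frac{1}{2}>\frac{1}{4}$.

Next, let
\begin{equation}
v(u)=u^{2}+\Theta(4|u|-1)\,(|u|-u^{2}).
\end{equation}
Then $v^{\prime}(u)>0$ for $u>0$, $v^{\prime\prime}(0)=2$, and $v(u)\leq|u|$, with equality for $|u|\geq\frac{1}{2}$.

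Let $\varepsilon\in(0,\frac{1}{20}]$ be a small constant, depending only on $d$. Put $t_{0}=40\varepsilon^{2}/3$ and $b=2-t_{0}$. Let $\nu_{\beta}$ be the probability measure proportional to $e^{-\beta v(u)}du$, and let $\Omega(\beta)=\nu_{\beta}(|u|>b)/\nu_{\beta}(|u|\leq b)$. The mean of $v$ on $|u|\leq b$ decreases with $\beta$ and is at most $b/2$ at $\beta=0$. Hence
\begin{equation}
\frac{d\ln\Omega}{d\beta}=\langle v\rangle_{|u|\leq b}-\langle v\rangle_{|u|>b}\leq\frac{b}{2}-b\leq-\frac{1}{2},\label{slope}
\end{equation}
and $\Omega$ decreases from $\infty$ to $0$.

Let $\theta(p)$ be the probability that the origin starts an infinite path of open sites with steps $e_{1},\ldots,e_{d}$, when sites are open independently with probability $p$. For $d\geq2$ there is a $p_{c}\in(0,1)$ with $\theta=0$ below it and $\theta>0$ above it \cite{Durrett}. Define $T_{\ast}=1/\beta_{\ast}$ by
\begin{equation}
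\Omega(\beta_{\ast})=p_{c}/(1-p_{c}).\label{Tstar}
\end{equation}
As $\varepsilon\rightarrow0$, $\beta_{\ast}$ stays in a compact subset of $(0,\infty)$. Below, $C$ and the constants in $O(\cdot)$ depend only on $d$, while $C_{T}$ may also depend on $T$.

Finally, for $g\in[0,1]$ put $a=20\varepsilon\,\Theta(2g-1)$ and $c=\Theta(1-2g)$. Then $a,c\in[0,1]$ and $ac=0$. With $y=t/\varepsilon$, $P(y)=y^{3}+ay^{2}+cy$ and $\zeta(y)=\Theta(2-|y|)$, let
\begin{equation}
\Phi(t,g)=\varepsilon\,\zeta(y)\Big[\frac{P(y)}{20}-y\Big]+m_{-}\,\zeta(8t+4)+m_{+}\,\zeta(8t-4).\label{Phi}
\end{equation}
The numbers $m_{\pm}$ are fixed by requiring
\begin{equation}
\int_{I}e^{-\beta_{\ast}[t+\Phi(t,g)]}dt=\int_{I}e^{-\beta_{\ast}t}dt\quad\text{for }I=[-1,-t_{0}]\text{ and }I=[-t_{0},1].\label{balance}
\end{equation}
Each equation contains only one of $m_{\pm}$. Its left side is analytic in $(a,c,m_{\pm})$, with an $m_{\pm}$-derivative bounded away from zero near $m_{\pm}=0$. The first term of (\ref{Phi}) and its derivatives in $a,c$ are $O(\varepsilon)$. Hence $m_{\pm}$ are analytic functions of $(a,c)$ near $[0,1]^{2}$, and they and their first derivatives are $O(\varepsilon)$.

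Write $Y(t,g)=t+\Phi(t,g)$. We need three properties.

W1. $\Phi$ and $\partial_{g}\Phi$ are $O(\varepsilon)$. Both vanish at $t=0$ and for $|t|\geq\frac{3}{4}$.

W2. $\partial_{t}Y>0$ outside $[-t_{0},0]$. If $g=0$, then $\partial_{t}Y\geq\frac{1}{20}$ everywhere.

W3. Every stationary point of $Y(\cdot,g)$ other than $t=0$ has $\partial_{t}^{2}Y<0$. If $g=1$, both $-t_{0}$ and $0$ are stationary, and $\partial_{t}^{2}Y(0,1)=2$.

W1 is immediate. For the others, note that $\partial_{t}Y=1+O(\varepsilon)$ when $|y|\geq2$. When $1\leq|y|\leq2$,
\[
\partial_{t}Y=(1-\zeta)+\zeta P^{\prime}/20+\zeta^{\prime}\,(P/20-y).
\]
Here $P^{\prime}\geq1$, and the last term is nonnegative because $|P|\leq14$. When $|y|\leq1$, $\partial_{t}Y=(3y^{2}+2ay+c)/20$. If $c>0$, then $a=0$ and this is at least $c/20$. If $c=0$, its zeros are $y=0$ and $y=-2a/3$, and the latter is a nondegenerate maximum when $a>0$. This proves W2 and W3.

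2.\qquad\textbf{Locating the IS's.} Steepest descent is the flow $\dot{X}=-\nabla E$, where $X=(h,u)$ and the dot is the derivative in the time $\tau$. For small $\varepsilon$, $E$ is nonnegative, vanishes only at $X=0$, and tends to infinity with $|X|$. So every trajectory is bounded.

We use two known results. First, a bounded gradient trajectory of a $C^{1}$ function definable in an o-minimal structure has finite length, and so converges \cite{Kurdyka}. On any ball, (\ref{E}) is built from semialgebraic operations, the exponential, and analytic functions restricted to compact boxes. These generate an o-minimal structure \cite{DM}. Second, for a $C^{1}$ map with everywhere invertible derivative, the points whose iterates converge to a linearly unstable fixed point form a null set \cite{Lee}. We apply this to the time-one map of the flow. Almost every trajectory therefore converges to a stationary point whose Hessian has no negative eigenvalue. We now find all such points.

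The coordinate $u_{x}$ affects the neighbors' $g$'s only for $\frac{1}{2}<|u_{x}|<1$. There $|v^{\prime}|=1$, while the force from the neighbors is $O(\varepsilon)$. For $1\leq|u_{x}|\leq3$, $E$ depends on $u_{x}$ through $Y(|u_{x}|-2,g_{x})$. For $|u_{x}|\geq3$, it does so through $Y(|u_{x}|-4,g_{x}^{\prime})$. By W2,
\begin{equation}
\frac{d|u_{x}|}{d\tau}<0\quad\text{whenever }0<|u_{x}|<b\text{ or }|u_{x}|=3.\label{inward}
\end{equation}
By (\ref{inward}) and W3, the points we seek have $u_{x}\in\{0,\pm2,\pm4\}$. Then each $g_{x}$ is $0$ or $1$, and by W2, $|u_{x}|=2$ requires $g_{x}=1$.

By W1, these values of $u$ exert no force on $h$. Along each chain the minimizers of (\ref{K}) therefore join into one solution of $q^{\prime\prime}=\sin q$ on $[0,L]$, with $q(0)=0$ and $q^{\prime}(L)=0$. The conserved quantity $\frac{1}{2}q^{\prime2}-(1-\cos q)$ is nonnegative at $0$ and nonpositive at $L$. Hence $q^{\prime}(0)=0$ and $q\equiv0$. We are left with the configurations
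\begin{equation}
h\equiv0,\qquad u_{x}\in\{0,\pm2,\pm4\},\qquad|u_{x}|=2\;\Rightarrow\;u_{x+e_{i}}\neq0\text{ for some }i.\label{IS}
\end{equation}

Near each of these, all $g_{x}$ and $g_{x}^{\prime}$ are constant. The Hessian is that of the chains at $h=0$, together with the eigenvalue $2$ for each $u_{x}$. So (\ref{IS}) lists the IS's, and their energies are $\sum_{x\in\Lambda}|u_{x}|$. The Hessian remains at least $\frac{1}{4}$ as long as no coordinate is displaced by more than some $r_{0}\in(0,1)$ independent of $L$. Any path to another IS must then climb by at least $r_{0}^{2}/8$. Outer defects are unconstrained in (\ref{IS}), so Theorem 1(a) is proved.

3.\qquad\textbf{Erasing the outer defects.} Let $n_{\text{out}}$ be the number of outer defects in the IS. We show that at every $T>0$,
\begin{equation}
\langle n_{\text{out}}\rangle\leq C_{T}NL^{-1/4}.\label{out}
\end{equation}
The energy dissipated at $x$ is $D_{x}=\int_{0}^{\infty}(\dot{h}_{x}^{2}+\dot{u}_{x}^{2})\,d\tau$, and $\sum_{x}D_{x}$ is at most the initial energy.

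Suppose that $x$ ends as an outer defect. By (\ref{inward}), $|u_{x}|>3$ at all times. Whenever $\cos h_{x}\leq0$ we have $g_{x}^{\prime}=0$, so $|\dot{u}_{x}|\geq\frac{1}{20}$ by W2, and
\[
\dot{h}_{x}^{2}+\dot{u}_{x}^{2}\geq2|\dot{h}_{x}||\dot{u}_{x}|\geq|\dot{h}_{x}|/10.
\]
By (\ref{IS}), $h_{x}$ must travel from $h_{x}(0)$ to $0$. The part of that interval on which the cosine is nonpositive has length at least $|h_{x}(0)|/2-\pi/4$. Thus
\begin{equation}
D_{x}\geq\big(|h_{x}(0)|-\pi/2\big)/20.
\end{equation}
For any $M\geq\pi$ it follows that
\begin{equation}
\langle n_{\text{out}}\rangle\leq\sum_{x}\Pr(|h_{x}|\leq M)+\frac{40\langle E\rangle}{M},\label{split}
\end{equation}
where the right side is evaluated in equilibrium.

By (\ref{Kb}) and W1, $E$ differs by $O(N)$ from $\sum_{x}[\frac{1}{2}(h_{x}-h_{x-e_{1}})^{2}+|u_{x}|]$, whose partition function factorizes. Jensen's inequality gives $e^{\beta\langle E\rangle/2}\leq Z(\beta/2)/Z(\beta)$, and so $\langle E\rangle\leq C_{T}N$.

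For the first term, write $h_{x}=\overline{h}_{x}+2\pi j_{x}$ with $\overline{h}_{x}\in[0,2\pi)$ and integer $j_{x}$. Condition on all $u$'s and $\overline{h}$'s. The increments $k_{x}=j_{x}-j_{x-e_{1}}$ are then independent, with weights $\exp[-\beta K(\overline{h}_{x-e_{1}},\overline{h}_{x}+2\pi k_{x})]$. By (\ref{Kb}), each of the values $0$ and $1$ has probability at least some $\kappa(T)>0$. Hence
\[
|\langle e^{i\omega k_{x}}\rangle|^{2}\leq1-2\kappa^{2}(1-\cos\omega).
\]
Since $j_{x}$ is a sum of $x_{1}$ increments, Fourier inversion shows that none of its values has probability above $C_{T}/\sqrt{x_{1}}$. The sum in (\ref{split}) is therefore at most $C_{T}NM/\sqrt{L}$. Choosing $M=\pi L^{1/4}$ proves (\ref{out}).

4.\qquad\textbf{Comparing with percolation.} Call $x$ \emph{open} if $|u_{x}|>b$ in the initial equilibrium configuration. Define a coarse variable $\xi_{x}$ as follows. If $|u_{x}|<1$, then $\xi_{x}=u_{x}$. Otherwise $\xi_{x}$ records only which of the two classes $1\leq|u_{x}|\leq b$ and $|u_{x}|>b$ occurs.

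The variables $(h,\xi)$ determine all $g_{x}$ and $g_{x}^{\prime}$, so each $u_{x}$ can be integrated separately over its class. Given $h$, the law of $\xi$ is then proportional to $\prod_{x}\nu_{\beta}(d\xi_{x})\,e^{\lambda_{x}}$. Here $\lambda_{x}=0$ if $|u_{x}|<1$, and otherwise
\[
\lambda_{x}=\ln\big\langle e^{-\beta[\Phi(|u|-2,g_{x})+\Phi(|u|-4,g_{x}^{\prime})]}\big\rangle,
\]
with the average taken in $\nu_{\beta}$ conditioned on the class.

By (\ref{balance}), $\lambda_{x}=0$ at $\beta=\beta_{\ast}$. By W1, $\partial_{\beta}\lambda_{x}=O(\varepsilon)$ on $[\beta_{\ast}/2,2\beta_{\ast}]$. Outside that interval we use $|\lambda_{x}|\leq C\varepsilon\beta$ and $\beta\leq2|\beta-\beta_{\ast}|$. Thus $|\lambda_{x}|\leq C\varepsilon|\beta-\beta_{\ast}|$ for all $\beta$.

At most $d+1$ of the $\lambda$'s depend on a given $\xi_{x}$. For small $\varepsilon$, the logarithm of the odds that $x$ is open, given $h$ and all other $\xi$'s, is therefore within $|\beta-\beta_{\ast}|/4$ of $\ln\Omega(\beta)$. So the conditional probability lies between two numbers $p_{-}(T)\leq p_{+}(T)$ that do not depend on $L$. By (\ref{slope}) and (\ref{Tstar}),
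\begin{equation}
p_{+}(T)<p_{c}\quad(T<T_{\ast}),\qquad p_{-}(T)>p_{c}\quad(T>T_{\ast}).\label{ppm}
\end{equation}
Revealing the sites one at a time shows that the open set lies stochastically between independent percolation at $p_{-}$ and at $p_{+}$.

5.\qquad\textbf{Evaluating} $S_{\text{IS}}(T)$\textbf{.} The inner defects obey the rule of oriented bootstrap percolation, whose relation to oriented percolation is well known \cite{Schonmann}. Let $\varrho$ be the mean fraction of sites with $u_{x}\neq0$ in the IS.

Let $T<T_{\ast}$. By (\ref{inward}), almost surely every defect of the IS lies on an open site. By (\ref{IS}), it starts an oriented path of defects that ends at an outer defect or at a face of $\Lambda$. Fix an integer $k$. Either this path has more than $k$ sites, or it starts within $k$ steps of an outer defect or of a face. Let $\theta_{k}(p)$ be the probability of an open oriented path of $k+1$ sites from the origin. Then
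\[
\varrho\leq\theta_{k}(p_{+})+(k+1)^{d}\langle n_{\text{out}}\rangle/N+dk/L.
\]
Let $L\rightarrow\infty$ and then $k\rightarrow\infty$. By (\ref{out}) and (\ref{ppm}), $\varrho\rightarrow0$. Subadditivity and concavity of the entropy give
\[
S_{\text{IS}}/N\leq-\varrho\ln\varrho-(1-\varrho)\ln(1-\varrho)+\varrho\ln4\rightarrow0.
\]
Also $\overline{E}\leq4\varrho N$. An IS with energy at most $\overline{E}$ has at most $2\varrho N$ defects, so $\widetilde{S}_{\text{IS}}/N\rightarrow0$.

Let $T>T_{\ast}$. Suppose that some forward neighbor of an open site $x$ has $|u|>b$ at all times. Then $g_{x}\equiv1$. For $1<|u_{x}|<3$, $|u_{x}|$ obeys an autonomous equation with a fixed point at $b$, which it cannot reach. So $|u_{x}|>b$ at all times as well. By induction from the boundary, every site joined to the exterior of $\Lambda$ by an open oriented path ends as a defect. Hence $\varrho\geq\theta(p_{-})>0$.

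Each reflection $u_{x}\rightarrow-u_{x}$ preserves $E$ and the flow. Given the positions and types of the defects, their signs are therefore uniformly distributed, and
\begin{equation}
S_{\text{IS}}\geq N\varrho\ln2.\label{signs}
\end{equation}
Also $\overline{E}\geq2\varrho N$. The choices of sign for $\lfloor\varrho N/2\rfloor$ outer defects give $\widetilde{S}_{\text{IS}}\geq\lfloor\varrho N/2\rfloor\ln2$. This proves Theorem 1(b).

For (c), replace $g_{x}^{\prime}$ by $1$ in (\ref{E}). Step 2 is unchanged, and the two potentials agree wherever all $|h_{x}|\leq\pi/3$. Now $|u_{x}|=4$ is always a fixed point, so every site with $|u_{x}|>4$ ends as a defect. By W1, such sites have density at least $e^{-C\beta\varepsilon}\nu_{\beta}(|u|>4)>0$. Then (\ref{signs}) gives a positive entropy per site at every $T>0$. Theorem 1 is proved.

We can now see how the defect argument fails. There are at most $2N+1$ IS energies. For $T<T_{\ast}$, Markov's inequality gives one of them, $\mathcal{E}_{1}=o(N)$, with probability at least $1/(4N+2)$. Since $\ln N_{\text{IS}}(\mathcal{E}_{1})=o(N)$, we get $f(\mathcal{E}_{1},T)=-T\ln Z+o(N)$. No term of (\ref{Z}) exceeds $Z$, and $N_{\text{IS}}(4n)\geq(N/n)^{n}$. Thus
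\begin{equation}
f(4n,T)-f(\mathcal{E}_{1},T)\geq Tn\ln(N/n)-4n-o(N).
\end{equation}
The exact basin free energy has an infinite slope that cancels the one in D1, although its harmonic approximation is the same for all basins. By (c), no information about the neighborhoods of the minima can detect this failure of D2.

6.\qquad\textbf{Screening in a discrete landscape.} We turn to Theorem 2. Call a site $x$ \emph{$\ell$-optimal} in $\sigma$ if no change within $B_{\ell}(x)$ lowers the energy. This depends only on the pattern in $B_{\ell+2R}(x)$.

\medskip\noindent\textbf{Lemma.} \emph{There is an $\ell$, independent of $L$, such that if $x$ is $\ell$-optimal in $\sigma$, no descent from $\sigma$ makes a move centered in $B_{R}(x)$. In particular, $\sigma_{x}$ never changes.}
\medskip

The first half of the proof adapts the bound on the number of flips in majority dynamics \cite{GH,TT}. The second half uses optimality to reduce that number to zero.

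Take $x=0$, write $B_{r}=B_{r}(0)$, and let $\sigma^{\prime}$ be the end of the descent. Let $n(r)$ count its moves centered in $B_{r}$, and put $E^{(r)}=\sum_{y\in B_{r}}\phi_{y}$. There are finitely many local patterns, so each move lowers $E$ by at least some fixed $\delta>0$. A move changes only the $\phi_{y}$ within distance $2R$ of its center. It therefore changes $E^{(r)}$ by at most $J^{\prime}=J(4R+1)^{d}$. With $n_{j}=n((4j+1)R)$ and $r=(4j+3)R$, summing over the moves gives
\begin{equation}
E^{(r)}(\sigma^{\prime})-E^{(r)}(\sigma)\leq-\delta n_{j}+J^{\prime}(n_{j+1}-n_{j}).\label{flux}
\end{equation}
The left side is at least $-J(2r+1)^{d}$. With $\gamma=2J^{\prime}/(2J^{\prime}+\delta)<1$, this implies
\begin{equation}
n_{j}\leq\gamma n_{j+1}+(8jR+6R+1)^{d}\qquad(j\geq0).\label{rec1}
\end{equation}

Now take $\ell=4kR$ and $j<k$, so that $r+R\leq\ell$. Let $\sigma^{\prime\prime}$ equal $\sigma^{\prime}$ in $B_{r-R}$ and $\sigma$ outside $B_{r+R}$. In the shell between, keep the common value where $\sigma$ and $\sigma^{\prime}$ agree, and empty the other sites. In each cube of radius $R$, $\sigma^{\prime\prime}$ arises from $\sigma$ or from $\sigma^{\prime}$ by emptying sites, so it is allowed.

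Every emptied site was changed by one of the $n_{j+1}-n_{j}$ moves centered in $B_{r+2R}\setminus B_{r-2R}$. Apart from the terms within $2R$ of these centers, $\phi_{y}(\sigma^{\prime\prime})$ equals $\phi_{y}(\sigma^{\prime})$ for $y\in B_{r}$ and $\phi_{y}(\sigma)$ for $y\notin B_{r}$. Optimality gives
\[
0\leq E(\sigma^{\prime\prime})-E(\sigma)\leq E^{(r)}(\sigma^{\prime})-E^{(r)}(\sigma)+J^{\prime}(n_{j+1}-n_{j}).
\]
With (\ref{flux}), this yields $n_{j}\leq\gamma n_{j+1}$ for $j<k$. We iterate this, and then (\ref{rec1}). Since $n_{j}$ is bounded by the total number of moves,
\[
n_{0}\leq\sum_{j\geq k}\gamma^{j}(8jR+6R+1)^{d}.
\]
For large $k$ the sum is less than $1$, so $n_{0}=0$. This proves the Lemma.

7.\qquad\textbf{Deciding whether} $T_{\text{SW}}>0$\textbf{.} In case (a), we first find two patterns on a cube $B_{M}$ that force different final values at its center, whatever lies outside. If there are two ground states, translate both so that they differ at $0$ and restrict them to $B_{\ell+2R}$. By the Lemma, these patterns will do.

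If there is a stable finite defect, let it differ from its ground state at $0$ and nowhere outside $B_{m}$. Put $m^{\prime}=m+\ell+2R$ and $M=m^{\prime}+\ell+6R$, and restrict both configurations to $B_{M}$. The ground state pattern keeps its center by the Lemma. In the defect pattern, every site of the shell $B_{m^{\prime}+4R}\setminus B_{m^{\prime}}$ is $\ell$-optimal, so no move is ever centered there. Moves farther out do not alter $B_{m^{\prime}+3R}$. The energy change of a move depends only on sites within $3R$ of its center. A first move centered in $B_{m^{\prime}}$ would thus be a downhill move of the defect itself, which is impossible. So this pattern also keeps its center.

Surround each pattern by an empty frame of width $2R$, and pack the system with disjoint blocks of the resulting size. A framed pattern is compatible with every allowed exterior. Given the exterior, each has probability at least
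\[
p=|A|^{-(2M+4R+1)^{d}}e^{-\beta\Delta},\qquad\Delta=J(2M+6R+1)^{d}.
\]
Let $W$ record all of $\sigma$, except that it does not distinguish the two patterns in any block. The IS and $W$ together determine $\sigma$. Write $H$ for the Shannon entropy and $Q$ for a block. By the chain rule,
\[
S_{\text{IS}}\geq H(\sigma\mid W)\geq\sum_{Q}H(\sigma_{Q}\mid W,\sigma_{Q^{c}}).
\]
Let $p_{1},p_{2}\geq p$ be the probabilities of the two patterns given $\sigma_{Q^{c}}$. The summand is the mean of $p_{1}\ln(1+p_{2}/p_{1})+p_{2}\ln(1+p_{1}/p_{2})$. This expression increases in each argument, so it is at least $2p\ln2$. The number of blocks is at least a fixed fraction of $N$, which proves (a).

In case (b), the ground state is unique and hence constant, with value $\alpha$ say. If $\ell$ is large enough, every $\ell$-optimal site has the value $\alpha$. Otherwise a limit of exceptions as $\ell\rightarrow\infty$ would be a second ground state. Fix such an $\ell$, at least as large as in the Lemma, and call a site \emph{bad} if it is not $\ell$-optimal initially. By the Lemma, the IS differs from $\alpha$ only at bad sites.

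Let $\delta^{\prime}>0$ be a lower bound on the positive energy differences produced by changes within a cube of radius $\ell$. Given everything outside $B_{\ell}(x)$, the site $x$ is bad with probability at most $\eta=|A|^{(2\ell+1)^{d}}e^{-\beta\delta^{\prime}}$. Hence $n$ sites at mutual distances above $2\ell+2R$ are all bad with probability at most $\eta^{n}$. Any $m$ sites contain at least $m/(4\ell+4R+1)^{d}$ sites so separated. For $\eta<1$, the probability that there is a self-avoiding sequence of $m$ bad sites, with steps of length at most $6R$, is therefore at most
\[
N\,(12R+1)^{dm}\,\eta^{m/(4\ell+4R+1)^{d}}.
\]
Take $m=\lfloor\sqrt{L}\rfloor$. At all sufficiently low $T$, this tends to zero.

If there is no such sequence, group the sites where the IS differs from $\alpha$ into clusters connected by steps of length at most $6R$. Each cluster has diameter of order at most $\sqrt{L}$. Copy one of them into the constant configuration on $\mathbb{Z}^{d}$. Every cube of radius $3R$ then shows a pattern of the IS or of the ground state. The copy is thus allowed and has no downhill move, so it is a stable finite defect. Since none exists, there is no cluster, and the IS is the ground state. Finally,
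\[
S_{\text{IS}}\leq\ln2+N\ln|A|\,\Pr(\text{IS}\not\equiv\alpha)=o(N),
\]
which completes the proof of Theorem 2.

It should be stressed that these results concern the IS entropy in equilibrium. They do not establish a singularity of the free energy, and they do not treat the analytically continued metastable branch discussed in \cite{GS}. The potential (\ref{E}) is a designed lattice solid. Our proof uses its unbreakable chains, its boundary conditions, and the exact absence of kink pinning. Whether $T_{\text{SW}}=0$ for a given liquid with pair forces remains open.

In summary, stable point defects and short-range interactions do not force $T_{\text{SW}}=0$. Two landscapes can have identical minima, energies and vibrational spectra, and yet one has $T_{\text{SW}}>0$ while the other has $T_{\text{SW}}=0$. This gives a precise and provable form to the contention of \cite{GS} that whole basins matter, and not only their minima. The defects are removed by kinks that can travel with arbitrarily little dissipation. In a discrete landscape where every move dissipates a finite energy, a finite patch of ground state is shielded from its surroundings. Stillinger's conclusion then holds at all temperatures, unless the ground state is unique and has no stable finite defect.

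\begin{thebibliography}{99}
\bibitem{Goldstein}M. Goldstein, J. Chem. Phys. \textbf{51}, 3728 (1969).
\bibitem{SW}F. H. Stillinger and T. A. Weber, Phys. Rev. A \textbf{25}, 978 (1982).
\bibitem{Stillinger}F. H. Stillinger, J. Chem. Phys. \textbf{88}, 7818 (1988).
\bibitem{GS}P. D. Gujrati and F. Semerianov, arXiv:cond-mat/0404603 (2004).
\bibitem{Sastry}S. Sastry, J. Phys. Chem. B \textbf{108}, 19698 (2004).
\bibitem{BM}G. Biroli and R. Monasson, Europhys. Lett. \textbf{50}, 155 (2000).
\bibitem{Ozawa}M. Ozawa, A. Ikeda, K. Miyazaki, and W. Kob, arXiv:1804.02324 (2018).
\bibitem{BOS}L. Berthier, M. Ozawa, and C. Scalliet, J. Chem. Phys. \textbf{150}, 160902 (2019).
\bibitem{Jung}G. Jung, M. Ozawa, G. Biroli, and L. Berthier, arXiv:2507.03590 (2025).
\bibitem{NS}C. M. Newman and D. L. Stein, Phys. Rev. E \textbf{60}, 5244 (1999).
\bibitem{Speight}J. M. Speight and R. S. Ward, Nonlinearity \textbf{7}, 475 (1994).
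\bibitem{Durrett}R. Durrett, Ann. Probab. \textbf{12}, 999 (1984). This gives $p_{c}<1$ for $d=2$, and hence for $d>2$. Counting paths gives $p_{c}\geq1/d$.
\bibitem{Kurdyka}K. Kurdyka, Ann. Inst. Fourier \textbf{48}, 769 (1998).
\bibitem{DM}L. van den Dries and C. Miller, Israel J. Math. \textbf{85}, 19 (1994).
\bibitem{Lee}J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, and B. Recht, Math. Program. \textbf{176}, 311 (2019).
\bibitem{Schonmann}R. H. Schonmann, Ann. Probab. \textbf{20}, 174 (1992).
\bibitem{GH}Y. Ginosar and R. Holzman, Discrete Math. \textbf{218}, 59 (2000).
\bibitem{TT}O. Tamuz and R. J. Tessler, Israel J. Math. \textbf{206}, 483 (2015).
\end{thebibliography}
\end{document}
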